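# A short proof of the David–Perthame theorem on the Hele-Shaw limit with nutrient

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a porous medium model of tumor growth with nutrient, David and Perthame proved an $L^3$ Aronson–Bénilan estimate, an $L^4$ bound on the pressure gradient, and the complementarity relation in the stiff limit. We give a short proof of all three. The main observation is that the differential inequality behind the Aronson–Bénilan estimate already contains the compactness in time. Testing it with a truncation gives the $L^3$ estimate in a sharper form. Testing it with the constant $1$ bounds the time derivative of the pressure. The rest follows from two elementary inequalities.

## 1. The theorem

For $\gamma>1$, consider on $\mathbb R^d\times(0,\infty)$ the system

$$
\partial_t n-\operatorname{div}(n\nabla p)=nG(p,c),\qquad p=n^\gamma,\qquad
\partial_t c-\Delta c=(c_B-c)K(p)-nH(c). \tag{1}
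$$

The functions $G,H,K$ are smooth and $H,K\ge0$. The constants $\beta,p_H,c_B$ are positive, and

$$
\partial_pG(p,c)\le-\beta,\qquad G(p_H,c)\le 0\qquad\text{for }p\ge0,\ 0\le c\le c_B. \tag{2}
$$

The initial pressures $p^0_\gamma=(n^0_\gamma)^\gamma$ are supported in a fixed ball $B_{R_0}$, and

$$
0\le p^0_\gamma\le p_H,\qquad 0\le c^0_\gamma\le c_B,\qquad
\|\nabla p^0_\gamma\|_2+\|\Delta p^0_\gamma\|_2+\|\nabla c^0_\gamma\|_2\le C_0. \tag{3}
$$

All these assumptions follow from those of [DP, Theorem 1.1].

Let $Q_T=\mathbb R^d\times(0,T)$. A *solution* is a pair $n_\gamma,c_\gamma\ge0$ that satisfies (1) and the initial conditions in the sense of distributions. For every $T$ we require that $n_\gamma,c_\gamma\in L^\infty(Q_T)$, $n_\gamma\in L^\infty(0,T;L^1)$ and $\nabla p_\gamma,\nabla c_\gamma\in L^2(Q_T)$.

For smooth positive $n$, the first equation in (1) is equivalent to

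$$
\partial_tp=\gamma p\,w+|\nabla p|^2,\qquad w:=\Delta p+G(p,c). \tag{4}
$$

Write $a_\pm=\max(\pm a,0)$. Fix $M>0$ such that $|G|,|\partial_cG|\le M$ on $[0,p_H]\times[0,c_B]$, and set

$$
\kappa=\frac\gamma2-1+\frac2d .
$$

**Theorem.** *Assume (2) and (3). For each $T>0$ there is a constant $C$, independent of $\gamma$, for which the following hold.*

**(i)** *If $\kappa>0$, then $w_\gamma=\Delta p_\gamma+G(p_\gamma,c_\gamma)$ is a Radon measure whose negative part is a function, and*
$$
\iint_{Q_T}\big((w_\gamma)_--M\big)_+^3\le \frac C\kappa .
$$
*In particular, $\int_0^T\!\int_\Omega (w_\gamma)_-^3\le 4M^3T|\Omega|+4C/\kappa$ for every bounded domain $\Omega$.*

**(ii)** *For all $\gamma>1$, $\displaystyle\iint_{Q_T}|\nabla p_\gamma|^4\le C$.*

**(iii)** *Every sequence $\gamma\to\infty$ has a subsequence along which $p_\gamma\to p_\infty$ in $L^2(0,T;H^1(\mathbb R^d))$ for all $T$, and $c_\gamma\to c_\infty$ in $L^2_{\rm loc}$. Every such limit satisfies $p_\infty\big(\Delta p_\infty+G(p_\infty,c_\infty)\big)=0$. That is, for all $\zeta\in C_c^\infty(\mathbb R^d\times(0,\infty))$,*
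$$
J_\zeta(p_\infty,c_\infty):=\iint\Big(-|\nabla p_\infty|^2\zeta-p_\infty\nabla p_\infty\cdot\nabla\zeta+p_\infty G(p_\infty,c_\infty)\zeta\Big)=0 .
$$

This contains [DP, Theorem 1.1]. The condition $\kappa>0$ is the condition $\gamma>2-4/d$ under which the $L^3$ estimate is proved in [DP, Theorem 3.1], and that proof also divides by $\kappa$. We have $\kappa\ge1/6$ for all $\gamma>1$ if $d\le3$, and $\kappa\ge2/d$ for all $\gamma\ge2$ in any dimension.

## 2. Earlier proofs, and what is new

Perthame, Quirós and Vázquez [PQV] established the stiff limit. Without nutrient, they obtained a lower bound on $\partial_tp$ and the complementarity relation from a pointwise estimate of Aronson–Bénilan type [AB]. With nutrient, they left the relation open. The proof of David and Perthame [DP] has four parts:

- **(A)** $L^1$ bounds on $\partial_tn$ and $\partial_tp$, obtained by differentiating the density equation in time, under an extra hypothesis on the initial time derivatives;
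- **(B)** the $L^3$ estimate, by the integral method of [GPS, BPPS];
- **(C)** a weighted Hessian estimate derived from a modified energy, and then the $L^4$ bound (proved without nutrient in [MPQ]; see also [AlB]);
- **(D)** compactness of $\nabla p_\gamma$, by elliptic $L^1$ theory and the Aubin–Lions lemma.

Shorter proofs of the complementarity relation alone have since appeared. Guillen, Kim and Mellet [GKM] use $BV$ bounds and an obstacle problem. For related models, Liu and Xu [LX], David [D], and He, Li and Perthame [HLP] identify the weak limit equation and use the identity $p_\infty\partial_tn_\infty=0$. These arguments do not need $\Delta p^0_\gamma\in L^2$, but they yield neither of the two estimates. The later proofs of the $L^4$ bound in [HLP, DSS] still pass through the weighted Hessian. To my knowledge, the simplest route to the whole theorem has therefore been (B), (C), and one of these separate limit arguments.

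We start from the same pointwise inequality for $\partial_tw$ as [DP], rederived below as (7). The simplifications are as follows.

1. **Compactness in time comes from that inequality.** It contains a damping term $\beta\gamma p\,w_-$, which [DP] discards. Keeping it and integrating bounds $\partial_tp$ and $\gamma pw$ in $L^1$. This removes (A) and its hypothesis. (An $L^1$ Aronson–Bénilan estimate was used in one dimension, for another model, in [BPPS].)
2. **We test with $(w_--M)_+$ instead of $w_-$.** Every term of size $\gamma$ then has a good sign. This also gives the sharper bound (i), whose right side is $O(1/\gamma)$.
3. **The $L^4$ bound needs no Hessian estimate and no modified energy.** The Dirichlet energy and Lemma 1 suffice. That lemma merges two computations from [DP] and [DSS, Proposition 3.1], using one concave weight for which the Hessian term can be dropped.
4. **No separate limit argument is needed.** Rellich's theorem and a truncation in the style of Boccardo and Murat [BM] give strong convergence of the gradients. We use no elliptic $L^1$ theory, Aubin–Lions lemma, compensated compactness, obstacle problem or limit density.

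Sections 3 and 4 contain the argument. Section 5 is a routine approximation that justifies it for weak solutions; in [DP] the computations are made directly on the weak solution.

## 3. Two elementary inequalities

Let $\mathbb T$ be a flat $d$-dimensional torus. In Sections 3 and 4, $\int$ is taken over $\mathbb T$ and $\iint$ over $\mathbb T\times(0,T)$. For smooth $u$, Bochner's identity gives

$$
\Delta|\nabla u|^2-2\nabla u\cdot\nabla\Delta u=2|D^2u|^2\ge\tfrac2d(\Delta u)^2\ge0. \tag{5}
$$

**Lemma 1.** *If $u\in C^\infty(\mathbb T)$ and $0\le u\le P$, then*
$$
\int|\nabla u|^4\le 84P\int\Big(|\nabla u|^2\Delta u+\tfrac34\,u(\Delta u)^2\Big).
$$
*Hence, by Young's inequality, $\int|\nabla u|^4\le CP^2\int(\Delta u)^2$ with an absolute constant $C$.*

*Proof.* Let $A=14P$ and $F=Au-u^2/2\ge0$. Then $\nabla F=(A-u)\nabla u$ and $\Delta F=(A-u)\Delta u-|\nabla u|^2$. Multiply (5) by $F$ and integrate by parts:
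$$
0\le\int\Big(|\nabla u|^2\Delta F+2\Delta u\,\operatorname{div}(F\nabla u)\Big)
=\int\Big(-|\nabla u|^4+3(A-u)|\nabla u|^2\Delta u+2F(\Delta u)^2\Big).
$$
Since $-3u|\nabla u|^2\Delta u\le\frac12|\nabla u|^4+\frac92u^2(\Delta u)^2$, we get
$$
\tfrac12\int|\nabla u|^4\le\int\Big(3A|\nabla u|^2\Delta u+\big(2A+\tfrac72u\big)u(\Delta u)^2\Big).
$$
Finally, $2A+\frac72u\le\frac94A$. ∎

**Lemma 2.** *If $u\in C^\infty(\mathbb T)$ and $\delta>0$, then*
$$
\int|\nabla u|^2\le\delta\int|\Delta u|+\frac1\delta\int|u|\,|\nabla u|^2 .
$$

*Proof.* Let $u_\delta=\max(-\delta,\min(u,\delta))$. Then $\int_{\{|u|<\delta\}}|\nabla u|^2=-\int u_\delta\Delta u\le\delta\int|\Delta u|$. On the remaining set, $1\le|u|/\delta$. ∎

## 4. Smooth solutions

Fix $\mathbb T$, $T$ and $\Lambda$. Call $(p,c)$ a *smooth pair with exponent $\gamma>1$* if $p,c\in C^\infty(\mathbb T\times[0,T])$, $0<p\le p_H$, $0\le c\le c_B$, equation (4) holds, and

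$$
\int\big(|\nabla p(0)|^2+|\Delta p(0)|^2\big)+\iint\big(|\partial_tc|^2+|\Delta c|^2\big)\le\Lambda. \tag{6}
$$

The function $c$ need not solve any equation. In this section $C$ depends only on $\mathbb T,T,\Lambda,\beta,M,p_H,c_B$.

**Proposition 3.** *Every smooth pair satisfies:*

- **(a)** $\kappa\iint(w_--M)_+^3\le C$, *if $\kappa>0$;*
- **(b)** $\iint\big(|\Delta p|+|\partial_tp|+\gamma p|w|\big)\le C$, *if $\gamma\ge2$;*
- **(c)** $\iint|\nabla p|^4\le C$.

*Proof.* We have $\partial_tw=\Delta\partial_tp+\partial_pG\,\partial_tp+\partial_cG\,\partial_tc$. Insert (4), and use (5) with $\nabla\Delta p=\nabla w-\partial_pG\,\nabla p-\partial_cG\,\nabla c$. This gives

$$
\begin{aligned}
\partial_tw\ge{}&\gamma\Delta(pw)+2\nabla p\cdot\nabla w+\tfrac2d(\Delta p)^2\\
&+\partial_pG\,\big(\gamma pw-|\nabla p|^2\big)+\partial_cG\,\big(\partial_tc-2\nabla p\cdot\nabla c\big).
\end{aligned}\tag{7}
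$$

Put
$$
v=w_-,\qquad f=M|\partial_tc|+\frac{M^2}{\beta}|\nabla c|^2 .
$$
By (6) and Lemma 1 applied to $c$, we have $\iint f^2\le C$. Where $w<0$, the second line of (7) is at least
$$
\beta\big(\gamma pv+|\nabla p|^2\big)-M|\partial_tc|-2M|\nabla p||\nabla c|\ \ge\ \beta\gamma pv-f .
$$

Multiply (7) by $-\mathbf 1_{\{w<0\}}$. Apply Kato's inequality $-\mathbf 1_{\{u<0\}}\Delta u\le\Delta(u_-)$ to the smooth function $u=pw$, whose negative part is $pv$. We obtain

$$
\boxed{\ \partial_tv+\beta\gamma\,pv+\tfrac2d(\Delta p)^2\mathbf 1_{\{v>0\}}\ \le\ \gamma\Delta(pv)+2\nabla p\cdot\nabla v+f\ } \tag{8}
$$

in the sense of distributions. Since $v$ is Lipschitz, (8) can be tested with any nonnegative Lipschitz function. Note that $-\Delta p=v+G$ where $v>0$.

**(a) Test (8) with $z=(v-M)_+$.** Integration by parts gives
$$
\int z\,\Delta(pv)=-\int p|\nabla z|^2-\int(z+M)\nabla z\cdot\nabla p\le\int\Big(\frac{z^2}2+Mz\Big)\Delta p,
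$$
and $2\int z\nabla p\cdot\nabla v=-\int z^2\Delta p$. Therefore
$$
\frac12\frac d{dt}\int z^2\le\int z\,\Delta p\,\Big[\Big(\frac\gamma2-1\Big)z-\frac2d\Delta p+\gamma M\Big]+\int fz .
$$
Where $z>0$ we have $-\Delta p=z+M+G\ge z$. There the bracket is at least $\kappa z+M>0$, and $z\Delta p\le-z^2$. Hence
$$
\frac12\frac d{dt}\int z^2+\kappa\int z^3\le\int\big(fz-Mz^2\big)\le\frac1{4M}\int f^2 .
$$
Since $z(0)\le|\Delta p(0)|$, integration in time proves (a).

**(b) Test (8) with $1$.** This gives
$$
\frac d{dt}\int v+\beta\gamma\int pv\le\int\big(-2v\Delta p+f\big)\le\int\big(2v(v+M)+f\big).
$$
As $\kappa\ge2/d$, part (a) bounds $v\le M+z$ in $L^3$. Also $v(0)\le|\Delta p(0)|+M$. Thus $\iint\gamma pv\le C$.

It follows that the negative parts of $\Delta p$, $\partial_tp$ and $\gamma pw$ are bounded in $L^1$, because
$$
\Delta p\ge-v-M,\qquad \partial_tp\ge\gamma pw\ge-\gamma pv .
$$
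The integrals of these three functions are bounded above, because
$$
\iint\Delta p=0,\qquad\iint\gamma pw\le\iint\partial_tp\le p_H|\mathbb T| .
$$
Since $|a|=a+2a_-$, this proves (b).

**(c) Multiply (4) by $\Delta p$.** We find
$$
\iint\Big(|\nabla p|^2\Delta p+p\,w\Delta p+(\gamma-1)p\,w\Delta p\Big)=\iint\partial_tp\,\Delta p\le\frac12\int|\nabla p(0)|^2 .
$$
From $|w-\Delta p|\le M$ we get the two pointwise bounds
$$
w\Delta p\ge\tfrac34(\Delta p)^2-M^2,\qquad w\Delta p\ge-M|w| .
$$
They give $(\gamma-1)\iint p\,w\Delta p\ge-C$: use the first if $\gamma<2$, and the second together with (b) if $\gamma\ge2$. Applying the first bound to the middle term, we conclude that
$$
\iint\Big(|\nabla p|^2\Delta p+\tfrac34\,p(\Delta p)^2\Big)\le C .
$$
Lemma 1 now proves (c). ∎

**Corollary 4.** *The set $\mathcal S$ of all smooth pairs with exponents $\gamma\ge2$ is relatively compact in*
$$
\mathcal X=L^2(0,T;H^1(\mathbb T))\times L^2(\mathbb T\times(0,T)).
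$$

*Proof.* By Proposition 3, (6) and Lemma 1, both $p$ and $c$ are bounded in $W^{1,1}\cap L^\infty$ of $\mathbb T\times(0,T)$. By Rellich's theorem, any sequence in $\mathcal S$ has a subsequence $(p_j,c_j)$ that converges in $L^2$. Apply Lemma 2 to $p_j-p_k$ and integrate in time. By (b), (c) and the Cauchy–Schwarz inequality,
$$
\iint|\nabla(p_j-p_k)|^2\le C\delta+\frac C\delta\|p_j-p_k\|_{L^2}\qquad\text{for every }\delta>0 .
$$
So $(\nabla p_j)$ is a Cauchy sequence in $L^2$. ∎

## 5. Proof of the theorem

Let $\phi(s)=\frac\gamma{\gamma+1}s^{\gamma+1}$, so that $n\nabla p=\nabla\phi(n)$. We use two standard facts about the scalar porous medium equation with a *fixed* exponent.

**(F1) $L^1$ comparison** (see [O, C, V]). On $\mathbb R^d$ or $\mathbb T$, let $n_1,n_2\ge0$ be bounded, with $\nabla\phi(n_i)\in L^2$ and $n_1\in L^\infty(0,T;L^1)$. Suppose that $\partial_tn_1\le\Delta\phi(n_1)+f_1$ and $\partial_tn_2\ge\Delta\phi(n_2)+f_2$ weakly, with bounded $f_i$ and initial data $n_i^0$. Then, for a.e. $t$,
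$$
\int(n_1-n_2)_+(t)\le\int(n_1^0-n_2^0)_++\int_0^t\!\!\int_{\{n_1\ge n_2\}}(f_1-f_2)_+ .
$$

**(F2) Positive data give smooth solutions** (see [LSU, Chapter V], [V, Chapter 3]). On $\mathbb T$, let $c$ and $n^0$ be smooth, with $0\le c\le c_B$ and $0<n^0\le p_H^{1/\gamma}$. Then $\partial_tn=\Delta\phi(n)+nG(n^\gamma,c)$ has a smooth solution on $[0,T]$ with datum $n^0$, and $e^{-Mt}\min n^0\le n\le p_H^{1/\gamma}$. These bounds come from the maximum principle, and the equation is uniformly parabolic between them.

Fix $T$. In Steps 1–4 we drop the index $\gamma$.

**Step 1. Bounds and support.** Since $(\partial_t-\Delta+K(p))(c_B-c)=nH(c)\ge0$, the maximum principle gives $c\le c_B$. By (2), (F1) with $n_1=n$, $n_2=p_H^{1/\gamma}$ and $f_2=0$ gives $p\le p_H$.

For the support we use the usual barrier [PQV, DP],
$$
\Pi=M\Big(Se^{2Mt}-\frac{|x|^2}2\Big)_+,\qquad S=\frac{R_0^2}2+\frac{p_H}M .
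$$
We have $\Pi(0)\ge p^0$. Where $\Pi>0$, we have $\partial_t\Pi\ge|\nabla\Pi|^2$ and $\Delta\Pi+M\le0$. Thus $N=\Pi^{1/\gamma}$ satisfies $\partial_tN\ge\Delta\phi(N)+MN$ there. This inequality holds weakly on the whole space, since $N$ and $\nabla\phi(N)$ vanish continuously on the boundary of the support.

By (F1) and Gronwall's lemma, $n\le N$. So for $t\le T$ the support of $n(t)$ lies in a fixed compact subset of a ball $B_R$ independent of $\gamma$. We may enlarge $R$ at will.

**Step 2. The nutrient.** By Step 1, $h=\partial_tc-\Delta c$ is bounded uniformly in $\gamma$. Choose $\chi\in C_c^\infty(B_{R+1})$ with $0\le\chi\le1$ and $\chi=1$ on $B_R$. Testing the equation for $c$ with $\chi^2c$ bounds $\chi\nabla c$ in $L^2(Q_T)$. Hence $\tilde c=\chi^2c$ solves a heat equation whose right side
$$
\tilde h=\chi^2h-4\chi\nabla\chi\cdot\nabla c-c\,\Delta(\chi^2)
$$
is bounded in $L^2(Q_T)$. The energy estimate for the heat equation and (3) give

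$$
\iint_{Q_T}\big(|\partial_t\tilde c|^2+|\Delta\tilde c|^2\big)\le\iint_{Q_T}\tilde h^2+\int_{\mathbb R^d}|\nabla\tilde c(0)|^2\le C. \tag{9}
$$

Now regard $n$ and $\tilde c$ as functions on $\mathbb T=\mathbb R^d/(2R+4)\mathbb Z^d$. Since $\tilde c=c$ on the support of $n$, they satisfy $\partial_tn=\Delta\phi(n)+nG(n^\gamma,\tilde c)$ on $\mathbb T$.

**Step 3. Approximation.** Let $c^\varepsilon$ be a space-time mollification of $\tilde c$, after even reflection at $t=0$ and $t=T$. Let $n^\varepsilon$ be the solution given by (F2) with nutrient $c^\varepsilon$ and initial pressure
$$
(1-\varepsilon)\,\rho_\varepsilon*p^0+\varepsilon p_H,
$$
where $\rho_\varepsilon$ is a standard mollifier. Put $p^\varepsilon=(n^\varepsilon)^\gamma$. By (3) and (9), $(p^\varepsilon,c^\varepsilon)$ is a smooth pair, with $\Lambda$ independent of $\gamma$ and of small $\varepsilon$.

For fixed $\gamma$, the map $(n,c)\mapsto nG(n^\gamma,c)$ is Lipschitz on bounded sets. Applying (F1) in both directions gives
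$$
\|n^\varepsilon(t)-n(t)\|_1\le\|n^\varepsilon(0)-n^0\|_1+C_\gamma\int_0^t\big(\|n^\varepsilon-n\|_1+\|c^\varepsilon-\tilde c\|_1\big).
$$
By Gronwall's lemma, $n^\varepsilon\to n$ in $L^1(\mathbb T\times(0,T))$ as $\varepsilon\to0$. Hence $(p^\varepsilon,c^\varepsilon)\to(p,\tilde c)$ in $L^1$.

**Step 4. Proof of (i) and (ii).** Proposition 3(c) and weak lower semicontinuity give (ii).

Suppose $\kappa>0$. Proposition 3(a) gives
$$
\Delta p^\varepsilon+G(p^\varepsilon,c^\varepsilon)\ge-M-z^\varepsilon,\qquad z^\varepsilon\ge0,\qquad\|z^\varepsilon\|_3^3\le C/\kappa .
$$
Let $z$ be a weak $L^3$ limit point of $z^\varepsilon$. Then $w+M+z$ is a nonnegative distribution on $B_R\times(0,T)$. So $w$ is a Radon measure there, and $w_-\le M+z$ with $\|z\|_3^3\le C/\kappa$. Outside the support of $p$ we have $w=G(0,c)\ge-M$. This proves (i).

**Step 5. Proof of (iii).** Let $\gamma\ge2$. By Corollary 4, the convergence in Step 3 holds in $\mathcal X$. Thus all the pairs $(p_\gamma,\tilde c_\gamma)$ lie in the compact set $\overline{\mathcal S}$. A diagonal argument in $T$ and $R$ gives the convergent subsequence.

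Given $\zeta$, take $T$ and $R$ so large that $\operatorname{supp}\zeta\subset B_R\times(0,T)$. For a smooth pair with exponent $\gamma$, integration by parts and Proposition 3(b) give
$$
|J_\zeta(p,c)|=\Big|\iint\zeta\,p\,w\Big|\le\frac{C\|\zeta\|_\infty}\gamma .
$$
The functional $J_\zeta$ is continuous on $\overline{\mathcal S}$ for the topology of $\mathcal X$. Letting $\varepsilon\to0$ gives $|J_\zeta(p_\gamma,c_\gamma)|\le C\|\zeta\|_\infty/\gamma$. Letting $\gamma\to\infty$ gives $J_\zeta(p_\infty,c_\infty)=0$. ∎
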